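\documentclass{amsart}
\usepackage{amssymb,amscd}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\sCA}{\mathsf{sCA}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Seg}{\mathbf{Seg}}
\newcommand{\Sp}{\mathcal S}
\newcommand{\X}{\Xi^{\times}}
\newcommand{\Bs}{\mathbf B^{\S}}
\newcommand{\st}{{\shortmid}}
\newcommand{\G}{\mathcal G}
\renewcommand{\H}{\mathcal H}
\newcommand{\R}{\mathcal R}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\CC}{\mathfrak C}
\newcommand{\II}{\mathbb I}
\newcommand{\UU}{\mathbb U}
\newcommand{\cc}{\underline c}
\newcommand{\DK}{\mathrm{DK}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\fr}{\mathrm{fr}}
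\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\colim}{colim}

\title[A homotopy nerve theorem for circuit algebras]{Traces, rigidification, and a homotopy nerve theorem for circuit algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raynor's nerve theorem identifies circuit algebras with presheaves of sets, on a category of graphs, that satisfy a strict Segal condition. This paper proves the corresponding theorem up to homotopy: after inverting Dwyer--Kan equivalences, simplicial circuit algebras are equivalent to presheaves of spaces that satisfy the weak Segal condition. Both sides are presented by model categories. For a fixed palette, the comparison is an equivalence precisely when no colour is self-dual. For varying palettes, Rezk's completeness condition is the wrong one, and must be corrected by a space of traces of homotopy type $\Sigma K(\mathbb Q,2)$. The results also hold for wheeled PROPs, modular operads and wheeled properads.
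\end{abstract}

\maketitle

\section{Introduction}

A circuit algebra is a coloured collection of operations that may be multiplied and contracted along arbitrary wiring diagrams. The notion comes from the work of Bar-Natan and Dancso on knotted objects \cite{BND17}, and its oriented version is equivalent to that of a wheeled PROP \cite{DHR20}. Raynor \cite{Ray21,Ray24} constructed a category $\X$ of possibly disconnected graphs, and proved that the nerve $N$ identifies the category $\CA$ of circuit algebras with the category of presheaves of sets on $\X$ such that
\begin{equation}\label{segal}
P(\G)\longrightarrow \lim_{(\C,b)\in\mathsf{el}(\G)}P(\C)
\end{equation}
is bijective for all graphs $\G$. Both papers leave open whether the weak form of this condition gives a good homotopy theory of circuit algebras.

This paper answers that question. Let $\Seg$ be the $\infty$-category of presheaves of spaces on $\X$ for which \eqref{segal}, with the homotopy limit, is an equivalence. Let $\sCA$ be the category of simplicially enriched circuit algebras with arbitrary palettes of colours. In either setting, a \emph{Dwyer--Kan (DK) equivalence} is a map that is an equivalence on all spaces of operations and is essentially surjective on colours.

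\begin{thm}[Theorems \ref{main} and \ref{models}]\label{A}
The nerve induces equivalences of $\infty$-categories
\[\sCA[\DK^{-1}]\simeq\Seg[\DK^{-1}]\simeq\Seg_{\tr},\]
where $\Seg_\tr\subset\Seg$ is the reflective subcategory of trace-complete presheaves (Definition \ref{complete}). These presheaves are the fibrant objects of a model structure on simplicial presheaves on $\X$. It is Quillen equivalent to a model structure on $\sCA$ whose weak equivalences are the DK equivalences.
\end{thm}

There are also comparisons that leave the colours unchanged.

\begin{thm}[Theorem \ref{fixed}, Corollary \ref{internal} and Proposition \ref{selfdual}]\label{B}
\leavevmode
\begin{enumerate}
\item Every object of $\Seg$ is levelwise equivalent to the nerve of a simplicial object in $\CA$.
\item For a palette $(\CC,\omega)$, the nerve is an equivalence between the homotopy theories of $\CC$-coloured simplicial circuit algebras and $\CC$-coloured Segal presheaves if and only if $\omega$ has no fixed points.
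\end{enumerate}
\end{thm}

By analogy with categories and operads, one would expect Rezk's completeness condition in Theorem \ref{A}. The two conditions differ through the space $Z$ of traces in the free-living homotopy equivalence.

\begin{thm}[Propositions \ref{Z} and \ref{rezk}]\label{C}
There is a homotopy equivalence $Z\simeq\Sigma K(\mathbb Q,2)$. As a result, some Segal presheaves admit no fully faithful map to a Rezk-complete one, and Rezk completion does not invert all DK equivalences.
\end{thm}

The closest earlier results are as follows. Model structures for Segal \emph{modular} operads were constructed by Hackney, Robertson and Yau \cite{HRY19}, and by Raynor \cite{Ray20}. The latter uses the theorem of Caviglia and Horel \cite{CH15}, which gives rigidifications like Theorem \ref{B}(1) when the Segal condition involves only connected limits. To my knowledge, neither model has been shown to be equivalent to enriched modular operads. Section \ref{variants} does this for Raynor's. For properads, and a different category of graphs, Chu and Hackney showed that rectification fails \cite{CHa20}. Stoeckl \cite{Sto23} has an algebraic model for nonunital homotopy wheeled PROPs. No comparison is made here with the model of \cite{HRY19}, or with the modular $\infty$-operads of Barkan and Steinebrunner \cite{Ste25}.

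A Dwyer--Kan model structure on simplicial wheeled PROPs, in which all entrywise Kan objects are fibrant, is asserted in \cite{Yau16}. Proposition \ref{rezk}(3) and Section \ref{variants} show that this description cannot be correct. The model structure of Theorem \ref{A} has the same weak equivalences and trivial fibrations, but fewer fibrant objects.

\subsection{Details and overview}
Section \ref{s2} states the general results that will be used, and Section \ref{s3} introduces Segal presheaves. The strict nerve theorem is proved in \cite{Ray21} by showing that certain factorisation categories are connected. Section \ref{s4} shows that, for free graphical species, categories of this kind are contractible. The reason is that $\X$ contains the quotient maps of graphs by suitable finite groups. Theorem \ref{B} then follows by the method of algebraic theories, as in \cite{Bad02,Ber06}.

Section \ref{s5} studies the effect of adjoining an equivalent copy of a colour, and computes $Z$. Theorem \ref{A} is proved in Section \ref{s6}. The strategy of first fixing the colours, and then passing from sets of colours to spaces of colours, is familiar from enriched $\infty$-categories \cite{GH15}.

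\section{Homotopy algebras and localisations}\label{s2}

Write $\Sp$ for the $\infty$-category of spaces, and $\mathcal P(\mathsf C)$ for presheaves of spaces on $\mathsf C$. Limits and colimits of spaces are homotopy limits and colimits, whereas $Y/\Gamma$ always denotes a strict quotient. Localisations of large categories are formed in a larger universe.

Let $\mathsf V$ be a many-sorted variety of algebras, and $\mathsf T$ its subcategory of finitely generated free algebras. The category $\mathsf{sV}$ of simplicial algebras has a model structure whose fibrations and weak equivalences $W$ are detected sort by sort \cite[II.4]{Qui67}. The functor $A\mapsto\Hom(-,A_\bullet)$ identifies $\mathsf{sV}[W^{-1}]$ with the $\infty$-category $\mathcal P_\Sigma(\mathsf T)$ of product-preserving presheaves \cite{Bad02,Ber06}, \cite[5.5.9.3]{HTT}.

\begin{lem}\label{recog}
Let $\mathcal D$ be presentable, and let $U_s\colon\mathcal D\to\Sp$ be a jointly conservative set of functors that preserve limits and sifted colimits.
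\begin{enumerate}
\item The full subcategory $\mathcal T$ of objects corepresenting finite products of the $U_s$ generates $\mathcal D$ under sifted colimits.
\item Let $\mathsf V$ be a variety with sorts $s$, and $N\colon\mathsf V\to\mathcal D$ a functor with $U_sNA\simeq A_s$ naturally. Suppose that, for the free algebra $\Phi(B)$ on any finite set $B$, evaluation at the generators gives $\Map(N\Phi(B),P)\simeq\prod_{b\in B}U_{s(b)}P$. Then $A\mapsto\colim_nNA_n$ induces an equivalence $\mathsf{sV}[W^{-1}]\simeq\mathcal D$.
\end{enumerate}
\end{lem}
\begin{proof}
The objects of $\mathcal T$ are compact projective and closed under finite coproducts. So $\mathcal P_\Sigma(\mathcal T)\to\mathcal D$ is fully faithful and preserves colimits \cite[5.5.8.15, 5.5.8.22]{HTT}. Its right adjoint is conservative, so it is an equivalence. In (2), $N$ identifies $\mathsf T$ with $\mathcal T$, and $\Map(N\Phi(B),\colim_nNA_n)\simeq\colim_n\Hom(\Phi(B),A_n)$. Hence the functor in question is the equivalence recalled above.
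\end{proof}

Three further results will be needed.
\begin{enumerate}
\item[(L1)] Let $\mathcal E\to\mathcal B$ be a cartesian fibration, with classes $W_b$ of maps in the fibres that are preserved by pullback. Then $\mathcal E[(\bigcup W_b)^{-1}]\to\mathcal B$ is the cartesian fibration classified by $b\mapsto\mathcal E_b[W_b^{-1}]$ \cite[Proposition 2.1.4]{Hin16}.
\item[(L2)] Let $\mathcal E\to\mathcal D$ be a functor and $W$ the class of maps it inverts. Let $\Fun([n],\mathcal E)^W$ be the subcategory of pointwise $W$-maps. If $\Fun([n],\mathcal E)^W\to\Map([n],\mathcal D)$ has weakly contractible fibres for all $n$, then $\mathcal E[W^{-1}]\simeq\mathcal D$. This follows from the universality of the Rezk nerve \cite[Theorem 3.8]{MG19}.
\item[(L3)] Let $u$ be a map in a presentable $\infty$-category. Let $\mathcal W$ be a class of maps that contains $u$ and the equivalences, and is closed under composition, pushout and colimits of arrows. Then the reflection $P\to LP$ into the $u$-local objects lies in $\mathcal W$ \cite[5.5.5.7]{HTT}.
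\end{enumerate}

\section{Circuit algebras and Segal presheaves}\label{s3}

\subsection{Graphs and free circuit algebras}
The conventions are those of \cite{Ray21}. A \emph{palette} is a set $\CC$ with an involution $\omega$. It is \emph{free} if $\omega$ has no fixed points. A $\CC$-coloured circuit algebra is an algebra for the operad of $\CC$-coloured wiring diagrams. It has a set $A(\cc)$ for each list $\cc$ of colours, with permutations, products, contractions and units. Elements of $A(\varnothing)$ are \emph{scalars}, and $\bigcirc_c$ is the scalar obtained by contracting the unit at $c$. A morphism $A\to B$ in $\CA$ is a map $f$ of palettes together with a map $A\to f^*B$. The category $\sCA$ consists of the simplicial objects in $\CA$ with constant palette.

A \emph{graph} \cite{JK11} is a diagram $E\hookleftarrow H\to V$ of finite sets of edges, half-edges and vertices, with a free involution $\tau$ on $E$. Its \emph{ports} are the elements of $E\setminus H$. A map of such diagrams is \emph{\'etale} if it is bijective on the half-edges at each vertex. Let $\Gr$ be the category of graphs and \'etale maps. Let $\Bs$ be its full subcategory on the stick $(\st)$, which has two edges and no vertices, and the corollas $\C_X$, which have one vertex and ports $X$. Put $\mathsf{el}(\G)=\Bs/\G$.

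A \emph{graphical species} is a presheaf of sets $S$ on $\Bs$. Its palette is $S_\S=S(\st)$. The restricted Yoneda functor $\Upsilon$ from graphs to species is fully faithful. An element of $S(\G)=\Hom(\Upsilon\G,S)$ is an equivariant colouring of the edges of $\G$ with a compatible element of $S$ at each vertex.

Let $F$ be the free circuit algebra functor on species. An \emph{$X$-diagram} $D$ is a graph $\R_D$ with some ports labelled bijectively by $X$, such that each unlabelled port lies in a wholly unlabelled stick component. The description of $F$ as the composite monad $\mathbb{LDT}$ \cite{Ray21,Ray24} says that $FS_\S=S_\S$ and
\begin{equation}\label{free}
FS(\C_X)=\coprod_{[D]}S(\R_D)/\Aut(D),
\end{equation}
where the sum is over isomorphism classes of $X$-diagrams. Labelled sticks represent units, and unlabelled sticks represent the scalars $\bigcirc_c$.

\begin{lem}\label{formula}
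For each graph $\G$, there are graphs $\R_i$, with actions of finite groups $\Gamma_i$, such that $FS(\G)\cong\coprod_iS(\R_i)/\Gamma_i$ naturally in $S$.
\end{lem}
\begin{proof}
An index $i$ is a choice of diagram $D_v$ for each vertex $v$ of $\G$, and $\Gamma_i=\prod_v\Aut(D_v)$. This group fixes the labelled ports. So the corresponding summand of $FS(\G)$ is the quotient by $\Gamma_i$ of the set of compatible families consisting of a colouring of $\G$ and elements of the $S(\R_{D_v})$.

View $\tau$-orbits as intervals. Substituting $\R_{D_v}$ for each $v$ glues these intervals end to end into arcs and circles. Let $\R_i$ have the vertices and half-edges of the $\R_{D_v}$. Let its edges be the oriented arcs and circles, with $\tau$ reversing orientation. Then $\tau$ is free, and each end of an arc carries at most one half-edge. So $\R_i$ is a graph, in which each circle has become a stick, and the compatible families are the elements of $S(\R_i)$.
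\end{proof}

\subsection{Segal presheaves}
Write $\langle\G\rangle=F\Upsilon\G$. The objects of $\X$ are graphs, and $\X(\G,\H)=\CA(\langle\G\rangle,\langle\H\rangle)$. The nerve is $NA(\G)=\CA(\langle\G\rangle,A)=A(\G)$. For a simplicial object $A$ of $\CA$, the degreewise nerve represents $NA=\colim_nNA_n\in\mathcal P(\X)$. The Segal condition \eqref{segal} says that the restriction of $P$ to $\Gr$ is right Kan extended from $\Bs$. It defines a presentable reflective subcategory $\Seg\subset\mathcal P(\X)$.

Since $\X(\st,\G)=E(\G)$, the space $P_\S=P(\st)$ of \emph{colours} has a $\Sigma_2$-action. The functor $P\mapsto P_\S$ has a right adjoint $X\mapsto\Col_X$, where
\[\Col_X(\G)=\Map_{\Sigma_2}(E(\G),X)\simeq X^{E(\G)/\tau}.\]
Let $P(\G)_\lambda$ be the fibre of $P(\G)\to\Col_{P_\S}(\G)$ over $\lambda$. When $\G$ is a corolla whose ports have colours $\cc$, write $P(\cc)$. The category $\mathsf{el}(\G)$ is equivalent to one with an object for each $\tau$-orbit and each vertex, and a non-identity arrow for each half-edge. Hence $P$ is Segal if and only if
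\begin{equation}\label{fibre}
P(\G)_\lambda\xrightarrow{\ \simeq\ }\prod_{v\in V(\G)}P(\lambda_v)\qquad\text{for all }\G\text{ and }\lambda,
\end{equation}
where $\lambda_v$ lists the colours at $v$. In particular $NA$ is Segal for $A\in\sCA$. Each $\Col_X$ is also Segal, so $P\mapsto P_\S$ preserves colimits in $\Seg$.

A map $f\colon P\to Q$ is \emph{fully faithful} if every $P(\cc)\to Q(f\cc)$ is an equivalence, including for the empty list. For Segal presheaves, \eqref{fibre} shows that this means $P\simeq Q\times_{\Col_{Q_\S}}\Col_{P_\S}$. Equivalently, for all $T$,
\begin{equation}\label{cart}
\Map(T,P)\simeq\Map(T,Q)\times_{\Map_{\Sigma_2}(T_\S,Q_\S)}\Map_{\Sigma_2}(T_\S,P_\S).
\end{equation}
The pullback of a Segal presheaf $Q$ along any $X\to Q_\S$ is again Segal. So $\Seg\to\Sp^{B\Sigma_2}$ is a cartesian fibration whose cartesian arrows are the fully faithful maps. Let $\Seg^\fr\subset\Seg$ and $\sCA^\fr\subset\sCA$ be the full subcategories of objects whose colours form a (discrete) free palette.

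\begin{lem}\label{descent}
\leavevmode
\begin{enumerate}
\item If all maps in a sifted diagram $(P_k)$ in $\Seg$ are fully faithful, then its levelwise colimit $P$ is Segal, and each $P_k\to P$ is fully faithful.
\item Every $P\in\Seg$ is the levelwise colimit of a simplicial object $P_\bullet$ in $\Seg^\fr$ such that each $P_n\to P$ is fully faithful.
\end{enumerate}
\end{lem}
\begin{proof}
The functor $X\mapsto\Col_X(\G)$ is a finite power, so it preserves sifted colimits. In (1), the maps $P_k(\G)\to\Col_{(P_k)_\S}(\G)$ form a cartesian transformation. By descent \cite[6.1.3.9]{HTT}, each is a pullback of $P(\G)\to\Col_{P_\S}(\G)$. Every $\lambda\in\Col_{P_\S}(\G)$ lifts to some stage $k$, so \eqref{fibre} holds for $P$.

For (2), represent $P_\S$ by a simplicial set $X_\bullet$ with free $\Sigma_2$-action, and let $P_n$ be the pullback of $P$ along $X_n\to P_\S$. Then $\colim_nP_n\simeq P$, since colimits of spaces are stable under pullback.
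\end{proof}

\subsection{Dwyer--Kan equivalences}
The \emph{underlying category} $UA$ of a circuit algebra has the colours as objects, and $UA(c,d)=A(\omega c,d)$. The functor $U$ has a left adjoint $\Lambda$, and $\Lambda[k]$ is free on the line graph with $k$ vertices. This gives a functor $\Delta\to\X$, along which $P\in\Seg$ restricts to a Segal space $UP$. Let $P^{\eq}$ be its space of equivalences.

Write $c\simeq d$ if $c$ and $d$ are isomorphic in the homotopy category of $UP$. Reversing line graphs shows that then $\omega c\simeq\omega d$. A \emph{DK equivalence} is a fully faithful map $P\to Q$ such that every colour of $Q$ is equivalent to one in the image. A map in $\sCA$ is a DK equivalence if its nerve is one.

\begin{lem}\label{DK}
\leavevmode
\begin{enumerate}
\item If $f$ is a DK equivalence and $gf$ is fully faithful, then $g$ is fully faithful.
\item DK equivalences have the two-out-of-three property.
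\item DK equivalences out of $P$ are closed under sifted colimits in $\Seg_{P/}$.
\end{enumerate}
\end{lem}
\begin{proof}
Insert a bivalent vertex in one leg of a corolla. By \eqref{fibre}, this gives an action
\[Q(\dots,d,\dots)\times Q(\omega d,d')\to Q(\dots,d',\dots)\]
that is natural in $Q\in\Seg$. It is associative and unital up to homotopy, since the corresponding identities hold in $\X$. So equivalences $d\simeq d'$ act by equivalences. In (1), $g$ is an equivalence on each $Q(f\cc)$, and therefore on every space of operations.

Part (2) follows from (1) and the corresponding fact for homotopy categories. In (3), all maps in the diagram are DK equivalences by (2). Now apply Lemma \ref{descent}(1), noting that each colour of the colimit comes from some stage.
\end{proof}

\section{Factorisation categories and rigidification}\label{s4}

\subsection{Contractibility of factorisation categories}
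Call a species $S$ \emph{free} if its palette is free and $\Aut(X)$ acts freely on $S(\C_X)$ for all $X$. Such a species is obtained from a free palette $\CC$ by attaching a corolla for each element $b$ of a set $B$, along a list of colours $\cc_b$. In this case write $FS=F[\CC;B]$, and call this algebra \emph{free}.

For $\beta\in FS(\G)$, let $\mathsf{fact}(\beta)$ be the category of triples $(\H,\sigma,\phi)$ with $\sigma\in S(\H)$, $\phi\in\X(\G,\H)$ and $F\sigma\circ\phi=\beta$. Its morphisms are the \'etale maps $\H\to\H'$ compatible with these data.

\begin{prop}\label{contractible}
If $S$ is free, then $\mathsf{fact}(\beta)$ is weakly contractible for all $\G$ and $\beta$.
\end{prop}
\begin{proof}
By Lemma \ref{formula}, $\beta$ is the $\Gamma_i$-orbit of some $\alpha\in S(\R)$, where $\R=\R_i$. Let $\Gamma\subset\Gamma_i$ be the stabiliser of $\alpha$. For $(\H,\sigma)\in\Gr/S$, let $Y(\H,\sigma)$ be the $\Gamma$-set of \'etale maps $g\colon\R\to\H$ with $\sigma g=\alpha$. Apply the naturality in Lemma \ref{formula} to $\sigma\colon\Upsilon\H\to S$. It shows that the possible $\phi$ form the set $Y(\H,\sigma)/\Gamma$. Hence
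\[|\mathsf{fact}(\beta)|\simeq\colim_{(\H,\sigma)\in\Gr/S}Y(\H,\sigma)/\Gamma .\]

Let $\mathcal O$ be the category of transitive $\Gamma$-sets. For any $\Gamma$-set $Y$, the category $\mathcal O/Y$ has one component for each orbit, and each component has a terminal object. So $Y/\Gamma\simeq\colim_{\Gamma/\Pi\in\mathcal O^{\mathrm{op}}}Y^\Pi$, naturally in $Y$. Exchanging colimits gives
\begin{equation}\label{orbit}
|\mathsf{fact}(\beta)|\simeq\colim_{\Gamma/\Pi\in\mathcal O^{\mathrm{op}}}\ \colim_{(\H,\sigma)\in\Gr/S}Y(\H,\sigma)^\Pi .
\end{equation}

Fix a subgroup $\Pi\subset\Gamma$. No element of $\Pi$ takes an edge $e$ to $\tau e$, because $\Pi$ preserves the colouring and $S_\S$ is free. An element that fixes a vertex also fixes its decoration, and so fixes the half-edges at that vertex, because $S$ is free. It follows that the quotient $\R/\Pi$ is a graph, that $\R\to\R/\Pi$ is \'etale, and that $\Upsilon(\R/\Pi)=(\Upsilon\R)/\Pi$.

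So $\alpha$ descends to $\R/\Pi$, and the resulting object of $\Gr/S$ corepresents $Y^\Pi$. The inner colimit in \eqref{orbit} is therefore contractible. Finally, $\mathcal O$ has a terminal object, so the outer colimit is contractible too.
\end{proof}

\begin{rmk}
These are the factorisation categories of \cite{BMW12} for $\Gr$: the maps $\sigma$ are unpointed, while $\phi$ may involve units. They differ from the categories used in \cite{Ray21}. For any $S$, \eqref{orbit} identifies $|\mathsf{fact}(\beta)|$ with the nerve of a full subcategory of $\mathcal O$ that contains the free orbit, and this is connected. So the monad does have arities $\Gr$ in the sense of \cite{BMW12}, contrary to a comment in \cite{Ray21,Ray24}. This remark is not used below.
\end{rmk}

\begin{cor}\label{universal}
If $S$ is free and $P\in\Seg$, then restriction gives
\[\Map(NFS,P)\simeq\Map_{\mathcal P(\Bs)}(S,P|_{\Bs}).\]
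In particular:
\begin{enumerate}
\item the space of maps $NF[\CC;B]\to P$ over a given $f\colon\CC\to P_\S$ is $\prod_bP(f\cc_b)$;
\item $N\colon\CA\to\Seg$ preserves coproducts of free algebras, and pushouts $FS'\amalg_{FS}FS''$ induced by monomorphisms $S'\hookleftarrow S\hookrightarrow S''$ of free species.
\end{enumerate}
\end{cor}
\begin{proof}
Let $j\colon\Gr\to\X$ be the canonical functor, and $\nu S$ the presheaf $\G\mapsto S(\G)$ on $\Gr$. Then $(j_!\nu S)(\G)=\colim_{(\H,\sigma)}\X(\G,\H)$, and its fibre over $\beta\in FS(\G)$ is $|\mathsf{fact}(\beta)|$. So $j_!\nu S\simeq NFS$. Since $j^*P$ is right Kan extended from $\Bs$,
\[\Map(NFS,P)\simeq\Map(\nu S,j^*P)\simeq\Map(S,P|_{\Bs}).\]
Both consequences follow because coproducts of presheaves of sets, and pushouts along monomorphisms, are homotopy colimits.
\end{proof}

\subsection{Rigidification}
Let $X$ be a diagram of palettes indexed by a small category $I$. Let $\CA^X$, $\sCA^X$ and $\Seg^X$ be the categories of $I$-diagrams with colours $X$, and maps that are the identity on $X$. The first is a variety, with a sort $(i,\cc)$ for each $i\in I$ and each list $\cc$ in $X_i$. A single palette $\CC$ is the case $I=*$.

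\begin{thm}\label{fixed}
If every $X_i$ is free, then $N$ induces an equivalence $\sCA^X[W^{-1}]\simeq\Seg^X$.
\end{thm}
\begin{proof}
The slice $\Fun(I,\mathcal P(\X))_{/\Col_X}$ is a presheaf $\infty$-category, and $\Seg^X$ is cut out of it by the finite product conditions \eqref{fibre}. (For the stick, the empty product says that the colours are $X$.) So $\Seg^X$ is presentable, and its limits and sifted colimits are computed on the fibres $P_i(\G)_\lambda$. The functors $P\mapsto P_i(\cc)$ therefore satisfy the hypotheses of Lemma \ref{recog}.

The free object of $\CA^X$ on generators $b$ of sorts $(i_b,\cc_b)$ is
\[i\mapsto FS_i=F\big[X_i;\textstyle\coprod_bI(i_b,i)\big].\]
Here the diagram $S_\bullet$ of free species is obtained from $X$ by attaching $I(i_b,-)\times\Upsilon\C_{|\cc_b|}$ for each $b$. By Corollary \ref{universal}, which is natural in $S$, we have $\Map(NFS_\bullet,P)\simeq\Map(S_\bullet,P|_{\Bs})$ as mapping spaces of $I$-diagrams. The fibre over the identity of $X$ is $\prod_bP_{i_b}(\cc_b)$. Now apply Lemma \ref{recog}(2).
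\end{proof}

\begin{cor}\label{internal}
Every $P\in\Seg$ is equivalent to the nerve of a simplicial object in $\CA$.
\end{cor}
\begin{proof}
Take $P_\bullet$ as in Lemma \ref{descent}(2). By Theorem \ref{fixed} with $I=\Delta^{\mathrm{op}}$, it is the nerve of a bisimplicial object of $\CA$. The nerve of the diagonal represents $\colim_nP_n\simeq P$.
\end{proof}

\begin{cor}\label{freepal}
The nerve induces an equivalence $\sCA^\fr[W^{-1}]\simeq\Seg^\fr$, where $W$ is the class of weak equivalences that are the identity on colours.
\end{cor}
\begin{proof}
By (L1), this is a map of cartesian fibrations over the category of free palettes. It preserves cartesian arrows, and is a fibrewise equivalence by Theorem \ref{fixed}.
\end{proof}

\begin{prop}\label{selfdual}
If $\omega$ fixes some $c\in\CC$, then $N\colon\sCA^\CC\to\Seg^\CC$ is not essentially surjective.
\end{prop}
\begin{proof}
Let $\mathcal D$ be the graph with two univalent vertices joined together, and let $\Sigma_2$ swap them. Viewed as a diagram, $\mathcal D$ defines an invariant morphism $\gamma\colon\C_0\to\mathcal D$ in $\X$. So each homotopy fixed point of $P(\mathcal D)$ gives a map $B\Sigma_2\to P(\C_0)$.

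For $A\in\sCA^\CC$, we have $NA(\mathcal D)=\coprod_dA(d)\times A(\omega d)$. Every homotopy fixed point of this space is equivalent to a strict fixed point $(a,a)$. Hence all the resulting maps are null-homotopic.

Now let $X=E\Sigma_2$, and let $M=X/\Sigma_2=B\Sigma_2$, which is a simplicial abelian group. Define a circuit algebra $A_n$ with palette $X_n$ by $A_n(\cc)=M_n$, where a wiring diagram acts by
\[(m_1,\dots,m_k)\longmapsto\sum_im_i+\sum_{x\in M_n}\tfrac12(p_x-q_x)\,x .\]
Here $p_x$ and $q_x$ count the input and output boundary points with colours in the orbit $x$. The number $p_x-q_x$ is even and is additive under composition. So this defines a simplicial object $A$ of $\CA$.

Its nerve $\G\mapsto\Col_X(\G)\times M^{V(\G)}$ is Segal, with contractible space of colours. The equivariant map $X\to NA(\mathcal D)=X\times M^2$, $x\mapsto(x,0,0)$, is a homotopy fixed point. The associated map $B\Sigma_2\to M$ is the identity. Pull $NA$ back along $\CC\to*$, and lift this homotopy fixed point to the colour $c$. The resulting object of $\Seg^\CC$ is not equivalent to a nerve.
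\end{proof}

\section{Intervals and traces}\label{s5}

\subsection{Adjoining an equivalent colour}
An \emph{interval} is a cofibrant simplicial category $\J$ with objects $0,1$ and countable, weakly contractible mapping spaces. Cofibrancy means that each $\J_n$ is free on a quiver $Q_n$, and that degeneracies preserve generators. The standard free resolution of the contractible groupoid $J$ on $\{0,1\}$ is an example. Any two equivalent objects of a simplicial category are the images of $0,1$ under a functor from some interval \cite[Lemma 2.4]{Ber07}. Fix an interval $\J$.

For a category $\mathsf C$, let $\Tr\mathsf C$ be its set of endomorphisms modulo $fg\sim gf$. Contraction gives a map $\Tr UA\to A(\varnothing)$. If $\mathsf C$ is free on a quiver, then $\Tr\mathsf C$ consists of the identities and the \emph{necklaces}, which are nonempty closed paths up to rotation. In that case \eqref{free} shows that the scalars of $\Lambda\mathsf C$ form the free commutative monoid $\Sym\Tr\mathsf C$.

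Let $Z=\Tr\J$, a simplicial set based at $\mathrm{id}_0$. For a simplicial set $Y$, let $F[Y]$ be the algebra with empty palette that is freely generated by scalars $Y$. Put
\[\II=\Lambda\J,\qquad\UU=\langle\st\rangle\amalg_{F[*]}F[Z],\]
where $\langle\st\rangle$ has colours $0,\omega0$, and $*$ maps to $\bigcirc_0$. The trace defines a map
\[u\colon\UU\to\II .\]

A cylinder version of $u$ is also needed. Let $Z'=Z\wedge\Delta^1_+$, and form $\II'=\II\amalg_{F[Z]}F[Z']$ using the end $0$. The end $1$ defines $u'\colon\UU\to\II'$. For a fixed palette, attaching scalars along a trivial cofibration of simplicial sets is a trivial cofibration. So $\II\to\II'$ is a weak equivalence, and its retraction identifies $Nu'$ with $Nu$.

The next proof uses the cofibrancy of the endomorphism monoid of an interval, as in \cite{Ber07,BM13}. The additional work lies in keeping track of the closed components.

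\begin{lem}\label{push}
For any $A\in\sCA$ and any map $\UU\to A$, the map $A\to A'=A\amalg_\UU\II'$ is a DK equivalence.
\end{lem}
\begin{proof}
Let $c$ be the image of $0$. The new colours $1$ and $\omega1$ are equivalent to $c$ and $\omega c$. So it suffices to show that $A\to A''$ is a weak equivalence, where $A''$ is the restriction of $A'$ to the palette $\CC$ of $A$.

Let $M=\J(0,0)$. The monoid $M_n$ is free on the \emph{first-return paths}, that is, the nonempty paths from $0$ to $0$ that do not visit $0$ in between. Degeneracies preserve these paths, so $1\to M$ is a trivial cofibration of simplicial monoids. The functor $B\mapsto UB(c,c)$ from $A/\sCA^\CC$ to simplicial monoids is right Quillen. Hence
\[A\to A^{(1)}=A\amalg_{\langle\st\rangle}\Lambda M\]
is a trivial cofibration. Taking $A=\langle\st\rangle$ shows that $\Sym(*)\to\Sym\Tr M$ is a weak equivalence. In degree one, this says that $\Tr M$ is weakly contractible.

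The map $\Tr M\to Z$ is injective, with image $\mathrm{id}_0$ and the necklaces that visit $0$. Place $\Tr M$ at the end $0$ of $Z'$, and $Z$ at the end $1$. Then $\Tr M\vee Z\to Z'$ is a trivial cofibration. So
\[A^{(1)}\to A^{(2)}=A^{(1)}\amalg_{F[\Tr M\vee Z]}F[Z']\]
is a trivial cofibration as well.

It remains to show that the canonical map $A^{(2)}\to A''$ is an isomorphism. Put $Y_n=Z'_n\setminus(Z\vee Z)_n$. In degree $n$:
\begin{itemize}
\item $A'_n$ is obtained from $A_n$ by freely adjoining the colours $1,\omega1$, the arrows of $Q_n$, and the scalars $Y_n$;
\item $A^{(2)}_n$ is obtained from $A_n$ by freely adjoining the first-return paths, and the scalars $Z_n\setminus\Tr M_n$ and $Y_n$.
\end{itemize}

Suppose first that $A_n$ is freely generated over $\CC$, so that elements of $A''_n$ are decorated diagrams with ports coloured in $\CC$. Edges coloured $1$ or $\omega1$ meet only vertices labelled by $Q_n$, and join an output to an input. Consider the maximal chains formed by these edges and vertices. Each is either a first-return path, or a closed component representing an element of $Z_n\setminus\Tr M_n$. Collapsing each chain to a single vertex is inverse to $A^{(2)}_n\to A''_n$.

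Finally, both sides preserve reflexive coequalisers as functors of $A_n\in\CA^\CC$. Every algebra is a reflexive coequaliser of freely generated ones, so the map is always an isomorphism.
\end{proof}

Taking $A=\UU$ shows that $u'$, and hence $u$, is a DK equivalence.

\begin{lem}\label{corep}
For $P\in\Seg$, there are natural equivalences
\[\Map(N\II,P)\simeq P^\eq,\qquad\Map(N\UU,P)\simeq P_\S\times_{P(\C_0)}\Map(Z,P(\C_0)).\]
\end{lem}
\begin{proof}
For a category $\mathsf C$ with simplicial nerve $\mathrm n\mathsf C$, there is a natural map $\Map(N\Lambda\mathsf C,P)\to\Map(\mathrm n\mathsf C,UP)$. Suppose that $\mathsf C$ is free on a quiver $Q$. Then the source is $\Map(Q,UP)$ by Corollary \ref{universal}(1). So is the target, since $Q\to\mathrm n\mathsf C$ is inner anodyne and $UP$ is a Segal space.

Taking the limit over the $\J_n$ gives $\Map(N\II,P)\simeq\Map(\mathrm nJ,UP)$. This is $P^\eq$ by \cite[Theorem 6.2]{Rez01}.

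For the second equivalence, $\UU_n=\langle\st\rangle\amalg F[Z_n\setminus*]$. By Corollary \ref{universal}(2), $N$ preserves the pushout defining $\UU$ in each degree, and $NF[Z_n]$ corepresents $P(\C_0)^{Z_n}$. Now take the limit over $n$.
\end{proof}

\subsection{The space of traces}
The following calculation is an unstable analogue of Feigin and Tsygan's description of reduced cyclic homology by free resolutions \cite{FT87}.

\begin{prop}\label{Z}
There is a weak equivalence $Z\simeq\Sigma K(\mathbb Q,2)$.
\end{prop}
\begin{proof}
Let $B^{\mathrm{cy}}\mathsf C$ be the realisation of the cyclic nerve of $\mathsf C$. It is an $S^1$-CW complex with $\pi_0=\Tr\mathsf C$, and its $S^1$-fixed points are the identities. For each finite subgroup $\mu_m\subset S^1$, edgewise subdivision gives a natural homeomorphism $(B^{\mathrm{cy}}\mathsf C)^{\mu_m}\cong B^{\mathrm{cy}}\mathsf C$ \cite[Sections 1--2]{BHM93}. Let $Y$ be the realisation of $[n]\mapsto B^{\mathrm{cy}}\J_n$.

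In a free category, the component of an identity is a point. The component of a necklace of length $\ell$, with rotational symmetry of order $m$, is the quotient by $\mu_m$ of the standard cyclic $(\ell-1)$-simplex. That simplex has realisation $S^1\times\Delta^{\ell-1}$, and $\mu_m$ acts on the orbit space $\Delta^{\ell-1}$ by permuting the vertices \cite[Section 7.2]{HM97}. So the $S^1$-orbit space of the component is $\Delta^{\ell-1}/\mu_m$, which is contractible. Thus $(B^{\mathrm{cy}}\J_n)/S^1\simeq Z_n$ for each $n$, and $Y/S^1\simeq|Z|$.

Since $\J\to J$ is a weak equivalence on mapping spaces, $Y\simeq B^{\mathrm{cy}}J$, which is contractible. Hence every $Y^{\mu_m}$ is contractible, while $Y^{S^1}=\{0,1\}$.

Let $\mathcal E$ be the mapping telescope of the spaces $E(S^1/\mu_{m!})$. It has contractible $\mu_m$-fixed sets and no $S^1$-fixed points. The inclusion $\{0,1\}\to Y$ extends equivariantly over the unreduced suspension $\Sigma\mathcal E$, because the remaining cells have finite isotropy. The extension is an equivalence on all fixed sets, and so is an $S^1$-homotopy equivalence. Therefore $|Z|\simeq\Sigma(\mathcal E/S^1)$.

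Finally, $\mathcal E/S^1$ is the telescope of copies of $K(\mathbb Z,2)$ along multiplication by $2,3,4,\dots$. This is $K(\mathbb Q,2)$.
\end{proof}

\section{A homotopy nerve theorem for circuit algebras}\label{s6}

\subsection{Trace-complete presheaves}
\begin{defn}\label{complete}
A Segal presheaf $P$ is \emph{trace-complete} if it is local with respect to $Nu$. By Lemma \ref{corep}, this says that the square
\[\begin{CD}
P^\eq @>{\mathrm{trace}}>> \Map(Z,P(\C_0))\\
@V{\mathrm{source}}VV @VV{\mathrm{ev}_*}V\\
P_\S @>{\bigcirc}>> P(\C_0)
\end{CD}\]
is cartesian. Let $\Seg_\tr\subset\Seg$ be the full subcategory of such presheaves, with reflection $L$.
\end{defn}

If $Z$ were contractible, this would be Rezk's condition that $UP$ is a complete Segal space.

\begin{lem}\label{conserv}
A DK equivalence $P\to Q$ between trace-complete presheaves is an equivalence.
\end{lem}
\begin{proof}
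By \eqref{cart},
\[\Map(N\II,P)\simeq P_\S\times_{Q_\S}Q^\eq\times_{Q_\S}P_\S,\qquad\Map(N\UU,P)\simeq P_\S\times_{Q_\S}\Map(N\UU,Q).\]
Since both presheaves are trace-complete, the projection
\[P_\S\times_{Q_\S}Q^\eq\times_{Q_\S}P_\S\to P_\S\times_{Q_\S}Q^\eq\]
is an equivalence. It is the pullback of $P_\S\to Q_\S$ along the target map $P_\S\times_{Q_\S}Q^\eq\to Q_\S$. That map is surjective on components, by essential surjectivity. So $P_\S\simeq Q_\S$, and full faithfulness gives $P\simeq Q$.
\end{proof}

\begin{prop}\label{pushout}
For any map $N\UU\to P$ in $\Seg$, the map $P\to P'=P\amalg_{N\UU}N\II$ is a DK equivalence.
\end{prop}
\begin{proof}
We may replace $u$ by $u'$. Suppose first that $P$ has a free palette $\CC$, and view $\{0,\omega0\}$ as a subset of $\CC$. Then $P'$ has palette $\CC\amalg\{1,\omega1\}$, and essential surjectivity is clear.

For a finite set $B$ of $\CC$-coloured generators, put
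\[\UU[B]=\UU\amalg_{\langle\st\rangle}F[\CC;B],\qquad\II'[B]=\II'\amalg_{\langle\st\rangle}F[\CC;B].\]
By Corollary \ref{universal}(2), $N$ preserves these pushouts in each simplicial degree, and hence after realisation. It follows that $(N\UU[B])'\simeq N\II'[B]$. By Lemma \ref{push}, the proposition holds for $P=N\UU[B]$.

The given map $N\UU\to P$ makes $P$ an object of $(\Seg^\CC)_{N\UU[\varnothing]/}$. In this $\infty$-category, $N\UU[B]$ corepresents $P\mapsto\prod_bP(\cc_b)$. By Lemma \ref{recog}(1), these objects generate under sifted colimits. Sifted colimits with a fixed palette are computed levelwise, so they are also colimits in $\Seg$. Hence both $P\mapsto P(\cc)$ and $P\mapsto P'(\cc)$ preserve them, for any list $\cc$ in $\CC$. So $P(\cc)\simeq P'(\cc)$ in all cases.

For general $P$, take $P_\bullet$ as in Lemma \ref{descent}(2). The image of the colour $0$ lifts to $P_0$. So, by \eqref{cart}, the map from $N\UU$ lifts to $P_0$, and thus to $P_\bullet$. Then $P'\simeq\colim_nP'_n$, and each $P_n\to P_n'$ is a DK equivalence.

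By Lemma \ref{DK}(1), the structure maps of $P'_\bullet$ are fully faithful. By Lemma \ref{descent}(1), $P'_0\to P'$ is then a DK equivalence, and so is $P_0\to P$. The result follows by two-out-of-three.
\end{proof}

\begin{thm}\label{main}
For each $P\in\Seg$, the map $P\to LP$ is a DK equivalence. The functors $N$ and $L$ induce equivalences
\[\sCA[\DK^{-1}]\simeq\Seg[\DK^{-1}]\simeq\Seg_\tr .\]
\end{thm}
\begin{proof}
Let $\mathcal W$ be the class of maps in $\Seg$ all of whose pushouts are DK equivalences. It contains $Nu$ by Proposition \ref{pushout}. It contains the equivalences and is closed under composition and pushout, and hence under finite coproducts.

Suppose that $T\to T'$ is a sifted colimit of maps $T_k\to T'_k$ in $\mathcal W$. Its pushout along $T\to P$ is the colimit of the $P\amalg_{T_k}T'_k$ in $\Seg_{P/}$. This is a DK equivalence by Lemma \ref{DK}(3). So $\mathcal W$ is closed under all colimits of arrows, and (L3) proves the first statement.

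By two-out-of-three and Lemma \ref{conserv}, $L$ inverts exactly the DK equivalences. Hence $\Seg[\DK^{-1}]\simeq\Seg_\tr$.

Next, apply (L2) to $L\colon\Seg^\fr\to\Seg_\tr$. The fibre over a chain $Q_\bullet\colon[n]\to\Seg_\tr$ is the $\infty$-category of chains $P_\bullet$ in $\Seg^\fr$ with a pointwise DK equivalence to $Q_\bullet$. Fully faithful maps are cartesian. So this is equivalent to the $\infty$-category of chains $X_\bullet$ of free palettes over $(Q_\bullet)_\S$ such that each $X_i$ meets every equivalence class of colours of $Q_i$.

This $\infty$-category is nonempty: choose a point in each component of each $(Q_k)_\S$, and take $X_i=\coprod_{k\le i}\Sigma_2\times\pi_0(Q_k)_\S$. It has binary coproducts, given by disjoint union. So it is weakly contractible, and $\Seg^\fr[\DK^{-1}]\simeq\Seg_\tr$. By Corollary \ref{freepal}, $LN$ induces an equivalence $\sCA^\fr[\DK^{-1}]\simeq\Seg_\tr$.

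Finally, pull each $A\in\sCA$ back along the projection $\CC\times\Sigma_2\to\CC$, where the source has the diagonal involution. This defines a functor $\sCA\to\sCA^\fr$ with a natural DK equivalence to the identity. So $\sCA^\fr[\DK^{-1}]\simeq\sCA[\DK^{-1}]$.
\end{proof}

In particular, the trace-complete presheaves are those that are local for all DK equivalences. So Definition \ref{complete} does not depend on $\J$.

\subsection{Model structures}
\begin{thm}\label{models}
\leavevmode
\begin{enumerate}
\item Simplicial presheaves on $\X$ have a combinatorial model structure whose fibrant objects are the levelwise Kan, trace-complete Segal presheaves.
\item The category $\sCA$ has a combinatorial model structure whose weak equivalences are the DK equivalences. Its trivial fibrations are the maps that are surjective on colours and are trivial Kan fibrations on each $A(\cc)$.
\item These model categories are connected by a zigzag of Quillen equivalences.
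\end{enumerate}
\end{thm}
\begin{proof}
For (1), take the left Bousfield localisation of the projective structure at $Nu$ and the maps $\operatorname{hocolim}_{\mathsf{el}(\G)}N\langle\C\rangle\to N\langle\G\rangle$. It presents $\Seg_\tr$.

For (2), use the recognition theorem \cite[Theorem 2.1.19]{Hov99} in the locally presentable category $\sCA$. Let $O_k(Y)$ be the algebra with palette $E(\C_k)$ that is freely generated by a simplicial set $Y$ of operations coloured by the ports. Define two sets of maps:
\begin{itemize}
\item $\mathbf I$ consists of the map from the initial algebra to $\langle\st\rangle$, and the maps $O_k(\partial\Delta^n)\to O_k(\Delta^n)$;
\item $\mathbf J$ consists of the images under $O_k$ of the horn inclusions, and the maps $u'$, one for each isomorphism class of intervals.
\end{itemize}
The $\mathbf I$-injective maps are the stated trivial fibrations, and these are DK equivalences. DK equivalences are closed under retracts and transfinite composition, and have the two-out-of-three property.

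Each $u'$ is an $\mathbf I$-cofibration. Indeed, it is a pushout of $\Lambda$ applied to the cofibration $\{0\}\to\J$, followed by the attachment of scalars along $Z\vee Z\to Z'$. So $\mathbf J$ consists of $\mathbf I$-cofibrations. Pushouts of the horn maps are trivial cofibrations for a fixed palette, and pushouts of $u'$ are DK equivalences by Lemma \ref{push}.

It remains to show that a $\mathbf J$-injective DK equivalence $f\colon A\to B$ is surjective on colours. It is a trivial Kan fibration on each $A(\cc)$. Given a colour $b$, choose a colour $a$ and an interval $\J\to UB$ with $0\mapsto fa$ and $1\mapsto b$. This defines $\II'\to\II\to B$. Its restriction to $\UU$ is a map $Z\to B(\varnothing)$ based at $\bigcirc_{fa}$, which lifts to a map $Z\to A(\varnothing)$ based at $\bigcirc_a$. Lifting against $u'$ now gives a colour of $A$ over $b$.

Combinatorial model categories with equivalent underlying $\infty$-categories are connected by a zigzag of Quillen equivalences \cite{Dug01}, \cite[Remark A.3.7.7]{HTT}. So (3) follows from Theorem \ref{main}.
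\end{proof}

\subsection{The failure of Rezk completion}
Call $P\in\Seg$ \emph{Rezk-complete} if $P_\S\to P^\eq$ is an equivalence.

\begin{prop}\label{rezk}
\leavevmode
\begin{enumerate}
\item Suppose that $\pi_kP(\C_0)$ is finite for all $k\ge3$ and all base points. Then $P$ is trace-complete if and only if it is Rezk-complete.
\item There is no fully faithful map from $N\II$ to a Rezk-complete Segal presheaf. The reflection into Rezk-complete presheaves does not invert the DK equivalence $Nu$.
\item No model structure on $\sCA$ has the weak equivalences and trivial fibrations of Theorem \ref{models}(2), and has all entrywise Kan objects fibrant.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By Proposition \ref{Z}, $Z$ is $2$-connected and its reduced homology groups are rational vector spaces. So its reduced cohomology with finite coefficients vanishes. By obstruction theory, the map $\mathrm{ev}_*$ in Definition \ref{complete} is then an equivalence.

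(2) If $Q$ is Rezk-complete, then by Lemma \ref{corep} every map $N\II\to Q$ factors through $N\langle\st\rangle$. On scalars, $\Sym Z\to Q(\C_0)$ then factors through the discrete space $\Sym(*)$. This map is not an equivalence, since $Z$ is a non-contractible component of $\Sym Z$.

The category $U\UU$ has no maps between its two objects. Each has endomorphism monoid $\Sym Z$, whose only invertible component is the point $\Sym^0Z$. So $N\UU$ is Rezk-complete. If the reflection inverted $Nu$, then $Nu$ would have a retraction. By Lemma \ref{DK}(1), the retraction would be fully faithful, which has just been excluded.

(3) In such a model structure, $u'$ would be a trivial cofibration. Let $\UU\to A$ be a fibrant replacement with the same palette. It would extend over $\II'$, again giving a retraction of $Nu$.
\end{proof}

\subsection{Modular operads and wheeled PROPs}\label{variants}
\begin{thm}
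Theorems \ref{A}, \ref{B} and \ref{C}, and Proposition \ref{rezk}, hold for modular operads in the sense of \cite{Ray20}, with $\X$ replaced by Raynor's category $\Xi$ of connected graphs. With directed graphs, they hold for wheeled PROPs and, if the graphs are also connected, for wheeled properads. In these last two cases every palette is free.
\end{thm}
\begin{proof}
For modular operads, take all graphs to be connected. The free functor is given by \eqref{free} with $\R_D$ connected; this is the monad $\mathbb{DT}$ of \cite{Ray20}. The graphs $\R_i$ in Lemma \ref{formula} are then connected, and so are their quotients in Proposition \ref{contractible}. The only other graphs used are connected: sticks, corollas with subdivided legs, line graphs and $\mathcal D$.

The example in Proposition \ref{selfdual} restricts to modular operads. In Sections \ref{s5} and \ref{s6}, the scalars $\Sym Y$ are replaced by $Y$, and the endomorphism monoids of $U\UU$ become trivial. The proofs are otherwise unchanged.

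Wheeled PROPs are circuit algebras with an equivariant map from their palette to the free palette $\{+,-\}$ \cite{DHR20}. Wheeled properads are modular operads with such a map. Directed graphs form the category of elements of $\Col_{\{+,-\}}$, so their Segal presheaves form the slice $\Seg_{/\Col_{\{+,-\}}}$.

In this setting, equivalent colours are required to have the same sign. Make $0$ and $1$ positive. In Lemma \ref{corep}, Definition \ref{complete} and Lemma \ref{conserv}, replace $P_\S$ and $P^\eq$ by their positive parts. In Theorem \ref{models}, take the generating maps for all orientations of $\C_k$.

Colimits in the slice are computed on underlying objects, and full faithfulness does not involve the signs. So all statements about spaces of operations apply as they stand. Every equivalence of colours constructed above preserves signs, and $\omega$ transfers conclusions about positive colours to negative ones. Hence the same proofs apply.
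\end{proof}

\begin{thebibliography}{99}
\bibitem{Bad02} B. Badzioch, \emph{Algebraic theories in homotopy theory}, Ann. of Math. 155 (2002).
\bibitem{BND17} D. Bar-Natan and Z. Dancso, \emph{Finite type invariants of w-knotted objects II}, Math. Ann. 367 (2017).
\bibitem{BMW12} C. Berger, P.-A. Melli\`es and M. Weber, \emph{Monads with arities and their associated theories}, J. Pure Appl. Algebra 216 (2012).
\bibitem{BM13} C. Berger and I. Moerdijk, \emph{On the homotopy theory of enriched categories}, Q. J. Math. 64 (2013).
\bibitem{Ber06} J. Bergner, \emph{Rigidification of algebras over multi-sorted theories}, Algebr. Geom. Topol. 6 (2006).
\bibitem{Ber07} J. Bergner, \emph{A model category structure on the category of simplicial categories}, Trans. Amer. Math. Soc. 359 (2007).
\bibitem{BHM93} M. B\"okstedt, W.-C. Hsiang and I. Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. 111 (1993).
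\bibitem{CH15} G. Caviglia and G. Horel, \emph{Rigidification of higher categorical structures}, arXiv:1511.01119.
\bibitem{CHa20} H. Chu and P. Hackney, \emph{On rectification and enrichment of infinity properads}, arXiv:2007.00634.
\bibitem{DHR20} Z. Dancso, I. Halacheva and M. Robertson, \emph{Circuit algebras are wheeled props}, arXiv:2009.09738.
\bibitem{Dug01} D. Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. 164 (2001).
\bibitem{FT87} B. Feigin and B. Tsygan, \emph{Additive $K$-theory}, in Lecture Notes in Math. 1289, Springer, 1987.
\bibitem{GH15} D. Gepner and R. Haugseng, \emph{Enriched $\infty$-categories via non-symmetric $\infty$-operads}, Adv. Math. 279 (2015).
\bibitem{HRY19} P. Hackney, M. Robertson and D. Yau, \emph{A graphical category for higher modular operads}, arXiv:1906.01143.
\bibitem{HM97} L. Hesselholt and I. Madsen, \emph{On the $K$-theory of finite algebras over Witt vectors of perfect fields}, Topology 36 (1997).
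\bibitem{Hin16} V. Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy Appl. 18 (2016).
\bibitem{Hov99} M. Hovey, \emph{Model categories}, Amer. Math. Soc., 1999.
\bibitem{JK11} A. Joyal and J. Kock, \emph{Feynman graphs, and nerve theorem for compact symmetric multicategories}, arXiv:0908.2675.
\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.
\bibitem{MG19} A. Mazel-Gee, \emph{The universality of the Rezk nerve}, Algebr. Geom. Topol. 19 (2019).
\bibitem{Qui67} D. Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. 43, Springer, 1967.
\bibitem{Ray20} S. Raynor, \emph{Graphical combinatorics and a distributive law for modular operads}, Adv. Math. 392 (2021).
\bibitem{Ray21} S. Raynor, \emph{Brauer diagrams, modular operads, and a graphical nerve theorem for circuit algebras}, arXiv:2108.04557.
\bibitem{Ray24} S. Raynor, \emph{Modular operads, iterated distributive laws and a nerve theorem for circuit algebras}, arXiv:2412.20262.
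\bibitem{Rez01} C. Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer. Math. Soc. 353 (2001).
\bibitem{Ste25} J. Steinebrunner, \emph{2-dimensional TFTs via modular $\infty$-operads}, arXiv:2506.22104.
\bibitem{Sto23} K. Stoeckl, \emph{Koszul operads governing props and wheeled props}, arXiv:2308.08718.
\bibitem{Yau16} D. Yau, \emph{Dwyer--Kan homotopy theory of algebras over operadic collections}, arXiv:1608.01867.
\end{thebibliography}

\end{document}
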